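# Griffith's energy balance for dynamic phase-field fracture without damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic fracture model of Bourdin, Larsen and Richardson couples the undamped wave equation to an irreversible Ambrosio–Tortorelli phase field and requires an exact energy balance. Solutions were known to exist only after adding a viscous term. We prove global existence without viscosity, for all stable initial data of finite energy. In the plane we treat the original model, both scalar and vectorial. In arbitrary dimension we treat a class of degradation functions that contains arbitrarily small perturbations of the original one. In both cases the Kelvin–Voigt approximations converge strongly along subsequences, and their viscous dissipation tends to zero.

## 1. The problem and the results

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ be closed with positive surface measure. The displacement $u$ is either scalar, with $Eu=\nabla u$, or $\mathbb R^n$-valued, with $Eu=\mathbb C^{1/2}\operatorname{sym}\nabla u$. The tensor $\mathbb C(x)$ is measurable, bounded, symmetric and uniformly positive definite.

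We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. Let $X=\{u\in H^1:u=0\text{ on }\Gamma_D\}$, normed by $\|Eu\|$. Let $H=L^2$, so that $X\subset H\subset X'$, and let $E^*:L^2\to X'$ be the adjoint of $E$.

The damage variable is $\alpha=1-v$, where $v$ is the usual phase field. It lies in $Z$, which is either $H^1(\Omega)$ or its subspace of functions vanishing on $\Gamma_D$. For a fixed $\varepsilon>0$ put
$$(\alpha,\phi)_Z=\int_\Omega 2\varepsilon\nabla\alpha\cdot\nabla\phi+\frac{\alpha\phi}{2\varepsilon},\qquad 
\mathcal E(e,\alpha)=\frac12\int_\Omega g(\alpha)|e|^2+\frac12\|\alpha\|_Z^2 .$$
The last term is the Ambrosio–Tortorelli surface energy. The degradation function $g\in C^1([0,\infty))$ is convex and nonincreasing, with $g\ge\eta>0$. We write $\gamma=-g'$. A pair $(e,\alpha)$ with $\alpha\ge0$ is **stable** if $\mathcal E(e,\alpha)\le\mathcal E(e,\tilde\alpha)$ for all $\tilde\alpha\in Z$ with $\tilde\alpha\ge\alpha$.

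The data are a load $\ell\in C^1([0,T];X')$ and a prescribed strain $p\in C^1([0,T];L^2)$. A sufficiently regular Dirichlet datum $w$ is covered by taking $p=Ew$ and including $-\ddot w$ in $\ell$. Subscripts denote time. Put
$$e_t=Eu_t+p_t,\qquad G_t=g(\alpha_t),\qquad \sigma_t=G_te_t,$$
and define the total energy and the external power by
$$\mathcal F(t)=\tfrac12\|\dot u_t\|^2+\mathcal E(e_t,\alpha_t)-\langle\ell_t,u_t\rangle,\qquad
\mathcal P(t)=(\sigma_t,\dot p_t)-\langle\dot\ell_t,u_t\rangle .$$

Throughout, one of the following holds.

* **(A) The original model in the plane.** Here $n=2$, $\Gamma_D$ is a finite union of nondegenerate closed arcs, and $g(x)=\eta+(1-x)_+^2$. We require $\alpha\le1$, so $G=\eta+v^2$.
* **(B) Any dimension.** For some $L\ge 1$ we have $L^{-1}\le(1+x)^2\gamma(x)\le L$, and $\log\gamma$ is $L$-Lipschitz. No upper bound on $\alpha$ is imposed.

For every $\kappa>0$, an example of (B) is
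$$g(x)=\eta+(1-x)_+^2+\frac{\kappa}{1+x}.$$
It lies between the standard degradation functions with residual stiffnesses $\eta$ and $\eta+\kappa$.

**Definition.** A *weak evolution* is a pair
$$u\in L^\infty(0,T;X)\cap W^{1,\infty}(0,T;H)\cap W^{2,\infty}(0,T;X'),\qquad \alpha:[0,T]\to Z,$$
such that

* **(D1)** $\ddot u+E^*\sigma=\ell$ in $X'$ for a.e. $t$;
* **(D2)** $0\le\alpha_s\le\alpha_t$ for $s\le t$, and $(e_t,\alpha_t)$ is stable for every $t$.

It is a *solution* if in addition

* **(D3)** $\mathcal F(t)=\mathcal F(0)+\int_0^t\mathcal P$ for every $t$.

We always use the representatives for which $u$ is weakly continuous in $X$ and $\dot u$ is weakly continuous in $H$.

### 1.2 Previous results

The model (D1)–(D3) was proposed by Bourdin, Larsen and Richardson [BLR] and Larsen [L].

* Larsen, Ortner and Süli [LOS] proved existence with an energy balance after adding a Kelvin–Voigt viscosity to (D1).
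* Caponi [C] proved existence with an energy balance after adding instead the dissipation $\|\dot\alpha\|_{H^k}^2$, with $k>n/2$.
* For the undamped model, Caponi constructed evolutions satisfying (D1), (D2) and only the inequality "$\le$" in (D3). He states that "there are no existence results for $(D_1)$–$(D_3)$" unless the viscoelastic term is added.

Removing the viscosity matters for the model. As explained in [C], for sharp cracks the Kelvin–Voigt energy balance forbids crack growth altogether. Related work [LRTT, R, P, CSX] uses viscosity, rate dependence or a nonlocal elastic energy. I know of no earlier proof of (D3) for the undamped model in any dimension $n\ge2$.

### 1.3 New results

**Theorem 1 (no energy is lost).** Assume (A) or (B). Every weak evolution satisfies
$$\mathcal F(t)\ge\mathcal F(s)+\int_s^t\mathcal P\qquad\text{for all }0\le s\le t\le T .$$

**Theorem 2 (existence).** Assume (A) or (B). Let $u^0\in X$, $u^1\in H$ and $\alpha^0\in Z$, with $(Eu^0+p_0,\alpha^0)$ stable. Then (D1)–(D3) has a solution with $(u_0,\dot u_0,\alpha_0)=(u^0,u^1,\alpha^0)$.

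Moreover, every weak evolution satisfying "$\le$" in (D3) is a solution, and every solution satisfies
$$u\in C([0,T];X)\cap C^1([0,T];H),\qquad\alpha\in C([0,T];Z).$$

**Corollary 3 (vanishing viscosity).** Assume (A) or (B), let $p=0$, and fix initial data as in Theorem 2. For $\beta>0$ let $(u^\beta,\alpha^\beta)$ solve the damped problem considered in [LOS]. That is, (D2) holds and
$$\ddot u+E^*\big(G\,E(u+\beta\dot u)\big)=\ell,\qquad 
\mathcal F(t)+\beta\int_0^t\!\!\int_\Omega G|E\dot u|^2=\mathcal F(0)+\int_0^t\mathcal P\quad\text{for all }t .$$
Every sequence $\beta\to0$ has a subsequence along which $(u^\beta_t,\dot u^\beta_t,\alpha^\beta_t)$ converges strongly in $X\times H\times Z$, for every $t$, to a solution of (D1)–(D3). The viscous dissipation tends to zero.

For $n\ge3$ and exactly $g=\eta+v^2$, I obtain Theorem 1 only when $v$ stays bounded away from zero (Remark 8). Without that restriction this case remains open. Uniqueness is not claimed.

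### 1.4 Method

The formal proof of (D3) tests with $\dot u$ and $\dot\alpha$, and neither is an admissible test function. We use instead the key idea of Crismale, Lazzaroni and Rossi [CLR, §5.1], who treat quasistatic damage with plasticity and build on [DDS, BFM]. They write the energy released between two times as a mixed product of the two strains. Irreversibility bounds this product by the two squares. Stability at *both* times then bounds the squares by a telescoping sum.

Their remainder is small because their damage variable lies in $H^m$ with $m>n/2$ and stays away from the fully broken state. Neither property holds here, and inertia is present. Section 3 gives a two-point formula for the wave equation. Section 4 replaces uniform continuity by potential theory. Section 6 treats the fully broken region, where stability gives no control of the strain.

## 2. Consequences of stability

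By convexity, $(e,\alpha)$ is stable if and only if
$$\frac12\int_\Omega\gamma(\alpha)\,\phi\,|e|^2\le(\alpha,\phi)_Z\qquad\text{for all }0\le\phi\in Z. \tag{1}$$
To obtain (1), differentiate along bounded $\phi$ and then approximate a general $\phi$ by truncation. From (1) we get
$$\mathcal E(e,\alpha+\phi)\ge\mathcal E(e,\alpha)+\tfrac12\|\phi\|_Z^2\qquad(\phi\ge0). \tag{2}$$

Suppose $e^j\rightharpoonup e$ in $L^2$ and $\alpha^j\rightharpoonup\alpha$ in $Z$. Then $\alpha^j\to\alpha$ in measure, so $f(\alpha^j)e^j\rightharpoonup f(\alpha)e$ for every bounded continuous $f$. Taking $f=\sqrt g$ shows that $\mathcal E$ is weakly lower semicontinuous. Taking $f=\sqrt\gamma$, with bounded $\phi$ in (1), shows that stability passes to weak limits.

Call $\pi\in Z$ a *potential* if $(\pi,\phi)_Z\ge0$ for all $\phi\ge0$. If $\pi$ is a potential and $\pi'\ge\pi$, then
$$\|\pi'\|_Z^2-\|\pi\|_Z^2=\|\pi'-\pi\|_Z^2+2(\pi,\pi'-\pi)_Z, \tag{3}$$
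and both terms on the right are nonnegative.

Until the end of Section 6 we fix a weak evolution. Constants $C$ may depend on it and on the data, but not on the time intervals considered. Put $S_t=\frac12\|\alpha_t\|_Z^2$, $\gamma_t=\gamma(\alpha_t)$, and $\delta_{st}=\alpha_t-\alpha_s$ for $s\le t$. By (1) each $\alpha_t$ is a potential. Thus $S$ is nondecreasing, and (1) and (3) give
$$\frac12\|\delta_{st}\|_Z^2+\frac12\int_\Omega\gamma_s\delta_{st}|e_s|^2\le S_t-S_s . \tag{4}$$
Testing (1) with $\delta_{st}$ at both times gives
$$\frac14\int_\Omega\delta_{st}\big(\gamma_s|e_s|^2+\gamma_t|e_t|^2\big)\le S_t-S_s. \tag{5}$$

Let $\nu=dS$ be the Stieltjes measure of $S$ on $(0,T)$, and let $\nu_{\rm at}$ be its atomic part. By (4), the one-sided limits $\alpha_{t\pm}$ exist strongly in $Z$. The pairs $(e_t,\alpha_{t\pm})$ are weak limits of stable pairs, so they are stable. Let $\mathcal F^\pm(t)$ denote $\mathcal F(t)$ with $\alpha_t$ replaced by $\alpha_{t\pm}$. By (2),
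$$\mathcal F^-(t)+\tfrac12\|\alpha_t-\alpha_{t-}\|_Z^2\le\mathcal F(t)\le\mathcal F^+(t)-\tfrac12\|\alpha_{t+}-\alpha_t\|_Z^2. \tag{6}$$

## 3. A two-point formula for the lost energy

For $0\le a<b\le T$ and $s\le t$ define
$$\Delta(a,b)=\mathcal F^+(a)+\int_a^b\mathcal P-\mathcal F^-(b),$$
$$\operatorname{Err}(s,t)=\frac12\int_\Omega(G_s-G_t)\,e_s\cdot e_t-(S_t-S_s).$$

**Lemma 4.** We have
$$\Delta(a,b)=\lim_{r\downarrow0}\frac1r\int_a^{b-r}\operatorname{Err}(s,s+r)\,ds .$$

*Proof.* Write $t=s+r$ and $\omega(s)=(\dot u_s,u_t)-(\dot u_t,u_s)$. The regularity of $u$ makes $\omega$ Lipschitz, with $\omega'(s)=\langle\ddot u_s,u_t\rangle-\langle\ddot u_t,u_s\rangle$ a.e. By (D1),
$$\omega'(s)=-\int_\Omega(G_s-G_t)e_s\cdot e_t+\big[\langle\ell_s,u_t\rangle-\langle\ell_t,u_s\rangle\big]-\big[(p_s,\sigma_t)-(p_t,\sigma_s)\big]. \tag{7}$$
We integrate over $(a,b-r)$, divide by $r$, and let $r\to0$.

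Both brackets in (7) have the form
$$\langle y_s,x_t\rangle-\langle y_t,x_s\rangle=\langle y_t,x_t\rangle-\langle y_s,x_s\rangle-\langle y_t-y_s,x_s+x_t\rangle,$$
where $y$ is $C^1$, and $x$ is bounded and has one-sided weak limits. Such a bracket contributes $[\langle y,x\rangle]_{a+}^{b-}-2\int_a^b\langle\dot y,x\rangle$ in the limit.

For the left side, write
$$\begin{aligned}\omega(a)&=(\dot u_a,u_{a+r}-u_a)-(\dot u_{a+r}-\dot u_a,u_a),\\ 
\omega(b-r)&=(\dot u_b,u_b-u_{b-r})-(\dot u_b-\dot u_{b-r},u_b).\end{aligned}$$
Weak continuity and (D1) give
$$\frac{\omega(a)}r\to\|\dot u_a\|^2+\big(g(\alpha_{a+})e_a,\,e_a-p_a\big)-\langle\ell_a,u_a\rangle .$$
The same holds for $\omega(b-r)/r$, with $b$ and $\alpha_{b-}$. The terms $(p,\sigma)$ cancel, and we find
$$\Big[\|\dot u\|^2+\int_\Omega G|e|^2-2\langle\ell,u\rangle\Big]_a^b=2\int_a^b\mathcal P-\lim_{r\downarrow0}\frac1r\int_a^{b-r}\!\!\int_\Omega(G_s-G_{s+r})e_s\cdot e_{s+r},$$
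where $G$ at the endpoints means $g(\alpha_{a+})$ and $g(\alpha_{b-})$. Finally, $\frac1r\int_a^{b-r}(S_{s+r}-S_s)\,ds\to S_{b-}-S_{a+}$. ∎

## 4. Large pointwise increments carry little energy

We need two classical facts about supersolutions (compare [KS, Ch. II]).

First, for $\psi\in Z$ let $R\psi$ be the element of least norm in $\{\phi\in Z:\phi\ge\psi\}$. It is a potential, and $\|R\psi\|_Z\le\|\psi\|_Z$.

Second, the minimum of two potentials $\pi_1,\pi_2$ is a potential. Indeed, let $\pi=R\min(\pi_1,\pi_2)$. Using $\min(\pi,\pi_i)$ in the variational inequality for $\pi$ gives $(\pi,(\pi-\pi_i)_+)_Z\le0$. Since $\pi_i$ is a potential, $\|(\pi-\pi_i)_+\|_Z^2\le0$. Hence $\pi=\min(\pi_1,\pi_2)$.

A *family* will mean a finite collection of intervals $[s_i,t_i]$ with disjoint interiors.

**Lemma 5.** For every $\theta>0$ there is $\rho>0$ such that every family with $S_{t_i}-S_{s_i}\le\rho$ for all $i$ satisfies
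$$\sum_i\big(\alpha_{s_i}+\alpha_{t_i},\,(\delta_{s_it_i}-\theta)_+\big)_Z\le\theta .$$

*Proof. Step 1: a common majorant of the increments.* For integers $j\ge1$ and $l\ge0$ consider the time intervals
$$I_{jl}=\{t:l/j\le S_t\le(l+2)/j\}.$$
For each $j$, at most $jS_T+1$ of them are nonempty. For these put $w_{jl}=\sup_{t\in I_{jl}}\alpha_t-\inf_{t\in I_{jl}}\alpha_t$. By (4), $w_{jl}\in Z$ and $\|w_{jl}\|_Z^2\le4/j$.

Let $w_j=\max_lw_{jl}$, and fix $m>2$ with $H^1\subset L^m$. Then
$$\|w_j\|_Z^2\le\sum_l\|w_{jl}\|_Z^2\le C,\qquad\|w_j\|_{L^m}^m\le\sum_l\|w_{jl}\|_{L^m}^m\le Cj^{1-m/2}.$$
Thus $w_j\rightharpoonup0$ in $Z$.

Choose $M>0$ with $\|(\alpha_T-M)_+\|_Z\le\sqrt\theta/2$. By Mazur's lemma there are an integer $N$ and a convex combination $\psi$ of $w_1,\dots,w_N$ with $\|M\psi/\theta\|_Z\le\sqrt\theta/2$. Set $\rho=1/N$. If $s\le t$ and $S_t-S_s\le\rho$, then for each $j\le N$ the times $s,t$ lie in a common $I_{jl}$. Hence $\delta_{st}\le w_j$ for all $j\le N$, and so $\delta_{st}\le\psi$.

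*Step 2: truncation by a small potential.* Let
$$\pi=R\big(M\psi/\theta+(\alpha_T-M)_+\big),\qquad\tilde\alpha_t=\min(\alpha_t,\pi).$$
Then $\|\pi\|_Z^2\le\theta$, and the $\tilde\alpha_t$ are potentials that are nondecreasing in $t$.

Put $\phi_i=(\delta_{s_it_i}-\theta)_+$. On $\{\phi_i>0\}$ we have $\psi>\theta$, hence $\pi\ge\alpha_T$. On this set $\tilde\alpha_t=\alpha_t$, and their gradients agree a.e. Outside it, $\phi_i$ and $\nabla\phi_i$ vanish a.e. In particular $0\le\phi_i\le\tilde\alpha_{t_i}-\tilde\alpha_{s_i}$, and
$$(\alpha_{s_i}+\alpha_{t_i},\phi_i)_Z=(\tilde\alpha_{s_i}+\tilde\alpha_{t_i},\phi_i)_Z\le\|\tilde\alpha_{t_i}\|_Z^2-\|\tilde\alpha_{s_i}\|_Z^2 .$$
By (3), $\|\tilde\alpha_t\|_Z^2$ is nondecreasing and at most $\|\pi\|_Z^2\le\theta$. Summing over $i$ proves the lemma. ∎

Define
$$q(s,t)=\int_\Omega\min(\delta_{st},1)\,\delta_{st}\big(\gamma_s|e_s|^2+\gamma_t|e_t|^2\big).$$
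Given $(a,b)$, let $\Theta(h)$ be the supremum of $\sum_iq(s_i,t_i)$ over all families contained in $(a,b)$ with $t_i-s_i\le h$.

**Lemma 6.** $\lim_{h\downarrow0}\Theta(h)\le4\nu_{\rm at}((a,b))$.

*Proof.* Fix $\theta>0$ and take $\rho$ from Lemma 5. For $\delta\ge0$ we have $\min(\delta,1)\delta\le2\theta\delta+2(\delta-\theta)_+$. Hence (1) gives
$$q(s,t)\le8\theta(S_t-S_s)+4\big(\alpha_s+\alpha_t,(\delta_{st}-\theta)_+\big)_Z .$$
Let $F$ be the finite set of atoms of $\nu$ in $(a,b)$ of mass at least $\rho/2$. For small $h$, every closed subinterval of $(a,b)\setminus F$ of length at most $h$ has $\nu$-measure at most $\rho$. By Lemma 5, the intervals of a family that miss $F$ contribute at most $8\theta S_T+4\theta$.

By (5), the intervals containing a given $\tau\in F$ contribute at most $4(S_{\tau+h}-S_{\tau-h})$. This tends to $4\nu(\{\tau\})$. Let $h\to0$ and then $\theta\to0$. ∎

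## 5. Reduction of Theorem 1, and case (B)

**Proposition 7.** For every $\theta>0$ there is $C_\theta$ such that, for all $a<b$,
$$\Delta(a,b)\le\theta\,\nu((a,b))+C_\theta\,\nu_{\rm at}((a,b)).$$

*Proof of Theorem 1 from Proposition 7.* Take a partition $s=t_0<\dots<t_N=t$. By (6),
$$\mathcal F(s)+\int_s^t\mathcal P-\mathcal F(t)\le\sum_i\Delta(t_{i-1},t_i)\le\theta S_T+C_\theta\,\nu_{\rm at}\big((s,t)\setminus\{t_1,\dots,t_{N-1}\}\big).$$
Including enough atoms of $\nu$ in the partition makes the last term arbitrarily small. Then let $\theta\to0$. ∎

*Proof of Proposition 7 in case (B).* Let $0\le x\le y$ and $\delta=y-x$. The two hypotheses in (B) give
$$g(x)-g(y)\le\frac{L\delta}{(1+x)(1+y)}\le L^2\delta\sqrt{\gamma(x)\gamma(y)}$$
and
$$g(x)-g(y)\le\gamma(x)\delta\le \exp(L\delta/2)\,\delta\sqrt{\gamma(x)\gamma(y)} .$$
Hence there is a constant $K$ such that
$$0\le g(x)-g(y)\le\big(1+K\min(\delta,1)\big)\,\delta\sqrt{\gamma(x)\gamma(y)}. \tag{8}$$
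We also have $\sqrt{\gamma_s\gamma_t}\,|e_s||e_t|\le\frac12(\gamma_s|e_s|^2+\gamma_t|e_t|^2)$. So (5) and (8) give $\operatorname{Err}(s,t)\le\frac K4q(s,t)$.

Grouping the times $s$ by their residue modulo $r$ shows that $\frac1r\int_a^{b-r}q(s,s+r)\,ds\le\Theta(r)$. Lemmas 4 and 6 now give $\Delta(a,b)\le K\nu_{\rm at}((a,b))$. ∎

**Remark 8.** This argument needs (8) only on the range of $\alpha$. For the standard $g$, inequality (8) holds on $[0,c]$ for every $c<1$. Thus Theorem 1 also holds for the standard $g$ in any dimension when $\|\alpha_T\|_\infty<1$.

## 6. Case (A)

Now $G=\eta+v^2$ and $\gamma=2v$, where $v=1-\alpha\in[0,1]$. Inequality (8) fails at $y=1$. With $\delta=\delta_{st}=v_s-v_t$, we use instead the identity
$$(v_s^2-v_t^2)\,e_s\cdot e_t=\delta\big(v_s|e_s|^2+v_t|e_t|^2\big)-\delta v_t|e_t-e_s|^2+\delta^2e_s\cdot(e_t-e_s).$$
Together with (5), it gives
$$2\operatorname{Err}(s,t)\le\Phi(s,t):=\int_\Omega\delta_{st}^2\,e_s\cdot(e_t-e_s). \tag{9}$$
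Since $\delta_{st}\le v_s$ and $G_s-G_t\le2v_s\delta_{st}$, inequality (4) and the definition of $q$ give
$$\|\delta_{st}e_s\|^2\le S_t-S_s,\qquad\|(G_s-G_t)e_s\|^2\le2q(s,t). \tag{10}$$

Stability gives no such bound for $\delta_{st}e_t$, because $v_t$ may vanish. We first show that only time averages of the later strain matter. We then estimate those averages using the wave equation.

Fix $k\in C_c^\infty(0,1)$ with $k\ge0$ and $\int_0^1rk(r)\,dr=1$.

### 6.1 A one-dimensional inequality

**Lemma 9.** Let $D:(0,3)\to[0,D_*]$ be nonincreasing. Let $e\in L^2(0,3;\mathbb R^N)$, $\bar e\in\mathbb R^N$, and $P\in H^2(0,3;\mathbb R^N)$ with $P''=e-\bar e$. Put $B=\|De\|_{L^2(0,3)}$ and $Q=D_*\|P\|_{L^2(0,3)}$. For every $\theta>0$,
$$\int_1^2\!\!\int_s^3k(t-s)(D_s-D_t)^2\,e_s\cdot(e_t-e_s)\,dt\,ds\le\theta B^2+C_\theta Q^2,$$
where $C_\theta$ depends only on $\theta$, $k$ and $N$.

*Proof.* If $D_1=0$, the left side vanishes. Otherwise replace $D$ by $\min(D,D_1)$ and $D_*$ by $D_1$. This leaves the left side unchanged and does not increase $B$ or $Q$. By homogeneity we may then assume $D=D_*=1$ on $(0,1]$.

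Put $y=e-\bar e$ and $M=B+Q$. Take $\chi\in C_c^\infty(0,1)$ with integral one. Then $\bar e=\int\chi e-\int\chi''P$, so
$$|\bar e|+\|Dy\|_{L^2(0,3)}\le CM.$$

*Claim.* Let $W$ be nonincreasing on $(c,c')\subset(1,3)$, with $0\le W\le D$. Then for $\psi\in C^1$,
$$\Big|\int_c^{c'}\psi Wy\Big|\le C\|\psi\|_{C^1}Q^{1/4}M^{3/4}. \tag{11}$$

To prove it, let $\lambda\in(0,1)$. If $\{W>\lambda\}$ is nonempty, it is an interval with endpoints $c$ and $c_\lambda$. We have $D>\lambda$ on $(0,c_\lambda)$, so $\|P''\|_{L^2(0,c_\lambda)}\le CM/\lambda$. The interval $(0,c_\lambda)$ has length between 1 and 3, and the Gagliardo–Nirenberg inequality on it gives
$$\|P'\|_\infty\le C\big(\|P\|_2^{1/4}\|P''\|_2^{3/4}+\|P\|_2\big)\le C\lambda^{-3/4}Q^{1/4}M^{3/4}.$$
An integration by parts yields
$$\Big|\int_c^{c_\lambda}\psi y\Big|\le C\|\psi\|_{C^1}\lambda^{-3/4}Q^{1/4}M^{3/4}.$$
Integrating over $\lambda\in(0,1)$ proves (11).

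Now observe that
$$e_s\cdot(e_t-e_s)=e_s\cdot y_t-\bar e\cdot y_s-|y_s|^2\le e_s\cdot y_t-\bar e\cdot y_s .$$

For the first term, fix $s\in(1,2)$ with $D_s>0$. For $t>s$ write
$$(D_s-D_t)^2=D_s^2-2D_sW_t,\qquad W_t=D_t-\frac{D_t^2}{2D_s}.$$
This $W$ is nonincreasing on $(s,3)$ and satisfies $0\le W\le D$. Two integrations by parts give $|\int k(t-s)y_t\,dt|\le CQ$. Together with (11), this yields
$$\Big|\int_s^3k(t-s)(D_s-D_t)^2y_t\,dt\Big|\le CD_sQ^{1/4}M^{3/4}.$$
So the first term contributes at most $CBQ^{1/4}M^{3/4}$.

For the second term, fix $t\in(1,3)$. Apply (11) in the variable $s\in(1,\min(2,t))$, with $W_s=(D_s-D_t)^2$. This term contributes at most $C|\bar e|Q^{1/4}M^{3/4}$.

The total is at most $CQ^{1/4}M^{7/4}$, and Young's inequality finishes the proof. ∎

### 6.2 Comparison with a wave in a frozen medium

We use two known estimates in the plane. The first is the Sobolev inequality with its sharp order of growth:
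$$\|\phi\|_{L^m}\le C\sqrt m\,\|\phi\|_Z\qquad(2\le m<\infty). \tag{12}$$
The second is the Meyers-type estimate of Gröger [G] in the scalar case, and of Herzog, Meyer and Wachsmuth [HMW, Theorem 1.1] in elasticity. Under (A) there are $m_0>2$ and $C$ such that, for every measurable $G$ with $\eta\le G\le\eta+1$,
$$\|EY\|_{L^{m_0}}\le C\|E^*GEY\|\qquad\text{whenever }Y\in X\text{ and }E^*GEY\in H. \tag{13}$$

For $\tau\in[0,T]$, regard $A_\tau=E^*G_\tau E$ as a positive self-adjoint operator in $H$ with form domain $X$. Put
$$\Lambda=A_\tau^{1/2},\qquad u^*=A_\tau^{-1}(\ell_\tau-E^*G_\tau p_\tau),\qquad f_1=\Lambda(u_\tau-u^*),\qquad f_2=\dot u_\tau .$$
These objects depend on $\tau$, and $\|f_1\|+\|f_2\|\le C$. With $\mu(\xi)=\min(\xi,1/\xi)$, define the energy at frequencies near $1/h$ by
$$\mathcal N_h(\tau)=\|\mu(h\Lambda)f_1\|^2+\|\mu(h\Lambda)f_2\|^2 .$$
The sum $\sum_j\mu(2^{-j}\xi)^2$ is bounded uniformly in $\xi>0$. By the spectral theorem,
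$$\sum_{j\ge0}\mathcal N_{2^{-j}h}(\tau)\le C\qquad\text{for all }\tau\text{ and all }h>0. \tag{14}$$

**Lemma 10.** Let $0<h<1/3$. Let $J=[t_-,t_+]$ have length $3h$, and suppose $J^*=[t_--h,t_+]\subset(0,T)$. Put
$$D_J=\alpha_{t_+}-\alpha_{t_-},\qquad q_J=\sup_{r\in J^*}q(r,t_+).$$
Fix $\tau\in J$, and write $(\mathcal If)_r=h^{-1}\int_\tau^rf$. There is $\bar e\in L^2$ such that $P=\mathcal I^2(e-\bar e)$ satisfies
$$\sup_{r\in J}\|D_JP_r\|^2\le C\Big(h^2+q_J+\nu(J)\log\tfrac1h\,\big(\mathcal N_h(\tau)+h\big)\Big).$$

*Proof. Step 1: the frozen wave.* Define
$$y_r=u^*+\cos((r-\tau)\Lambda)\Lambda^{-1}f_1+\sin((r-\tau)\Lambda)\Lambda^{-1}f_2,\qquad\tilde e=Ey+p_\tau .$$
Then $\ddot y+E^*G_\tau\tilde e=\ell_\tau$, and $y$ has the same Cauchy data as $u$ at time $\tau$. Put
$$\bar u=u^*+\mathbf 1_{(0,1]}(h\Lambda)\Lambda^{-1}f_1,\qquad\bar e=E\bar u+p_\tau,\qquad Y=\mathcal I(y-\bar u).$$
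Thus $EY=\mathcal I(\tilde e-\bar e)$. For $r\in J^*$ and $x=(r-\tau)/h\in[-4,4]$,
$$\Lambda Y_r=\Big(\frac{\sin(xh\Lambda)}{h\Lambda}-x\mathbf 1_{(0,1]}(h\Lambda)\Big)f_1+\frac{1-\cos(xh\Lambda)}{h\Lambda}f_2 .$$
As functions of $h\Lambda$, both multipliers are bounded in absolute value by $C\mu$. Hence
$$\|EY_r\|^2\le C\mathcal N_h(\tau),\qquad\|A_\tau Y_r\|\le C/h.$$
By (13), $\|EY_r\|_{L^{m_0}}\le C/h$.

Set $\vartheta=1/\log\frac1h$ and $\frac1m=\vartheta(\frac12-\frac1{m_0})$. Then $m\le C\log\frac1h$ and $h^{-\vartheta}=\exp(1)$. Hölder's inequality, (12) and (4) give
$$\begin{aligned}\|D_JEY_r\|^2&\le\|D_J\|_{L^m}^2\|EY_r\|^{2(1-\vartheta)}\|EY_r\|_{L^{m_0}}^{2\vartheta}\\
&\le Cm\,\nu(J)\,(\mathcal N_h(\tau)+h)^{1-\vartheta}h^{-2\vartheta}\\
&\le C\nu(J)\log\tfrac1h\,(\mathcal N_h(\tau)+h).\end{aligned}$$
It therefore suffices to prove $\|D_JP_r\|\le C\mathcal R$ on $J^*$, where
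$$\mathcal R=h+q_J^{1/2}+\sup_{J^*}\|D_JEY\| .$$

*Step 2: the difference $w=u-y$.* We have
$$P=\mathcal IEY+E\mathcal I^2w+\mathcal I^2(p-p_\tau). \tag{15}$$
After multiplication by $D_J\in[0,1]$, the first and third terms have norm at most $C\mathcal R$. It remains to bound $\mathcal I^2w$ in $X$.

For $c\in\{\tau,t_+\}$, subtracting the equations for $u$ and $y$ gives
$$\ddot w+A_cw=\zeta:=\xi+E^*\big((G_\tau-G_c)\tilde e\big),$$
where
$$\xi_r=\ell_r-\ell_\tau-E^*\big((G_r-G_c)e_r+G_c(p_r-p_\tau)\big).$$
If $r\in J^*$ and $r\le c$, then $0\le G_r-G_c\le G_r-G_{t_+}$. For such $r$, (10) gives $\|\xi_r\|_{X'}\le C\mathcal R$.

On any subinterval of $J^*$ with endpoint $\tau$ we have
$$\sup\|\mathcal I^2w\|_X\le C\sup\|\mathcal I\zeta\|_{X'}. \tag{16}$$
Indeed, $w_\tau=\dot w_\tau=0$, so $U=\mathcal I^2w\in W^{2,\infty}(J^*;X)$ solves $\ddot U+A_cU=\mathcal I^2\zeta$ with zero data at $\tau$. Testing with $\dot U$ gives
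$$\tfrac12\|\dot U_r\|^2+\tfrac12\langle A_cU_r,U_r\rangle=\langle(\mathcal I^2\zeta)_r,U_r\rangle-\frac1h\int_\tau^r\langle\mathcal I\zeta,U\rangle\le8\sup\|\mathcal I\zeta\|_{X'}\sup\|U\|_X,$$
which proves (16).

*Step 3: times $r\le\tau$.* Take $c=\tau$, so that $\zeta=\xi$. By (15) and (16), $\|D_JP_r\|\le C\mathcal R$ for $r\in J^*$ with $r\le\tau$. This applies in particular to
$$P_{\tau-h}=h^{-2}\int_{\tau-h}^\tau(r-\tau+h)\,e_r\,dr-\tfrac12\bar e .$$
Multiply this identity by $G_\tau-G_{t_+}\ge0$. This factor is at most $2D_J$, and it is at most $G_r-G_{t_+}$ for $r\le\tau$. Using (10) again, we obtain
$$\|(G_\tau-G_{t_+})\bar e\|\le C\mathcal R. \tag{17}$$

*Step 4: times $r\ge\tau$.* Take $c=t_+$. Since $\mathcal I\tilde e=EY+\mathcal I\bar e$, estimate (17) gives $\|(G_\tau-G_{t_+})\mathcal I\tilde e\|\le C\mathcal R$. Hence $\|\mathcal I\zeta\|_{X'}\le C\mathcal R$ on $[\tau,t_+]$. Now (15) and (16) give $\|D_JP_r\|\le C\mathcal R$ there as well. ∎

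### 6.3 Proof of Proposition 7 in case (A)

Let $h=h_j=2^{-j}(b-a)$ with $j$ large. Apply Lemma 4 with increment $hr$, and average against the probability measure $rk(r)\,dr$. By (9),
$$2\Delta(a,b)\le\liminf_{j\to\infty}\Psi_j,\qquad\Psi_j=\frac1{h^2}\iint_{a<s<t<b}k\Big(\frac{t-s}h\Big)\Phi(s,t)\,dt\,ds .$$
Split the range of $s$ into the cells $(a+ih,a+(i+1)h)$, for $0\le i<2^j$.

*Cells near the endpoints.* By (10), $|\Phi(s,t)|\le C(S_t-S_s)^{1/2}$. So the first three cells and the last two contribute at most
$$C\nu((a,a+4h))^{1/2}+C\nu((b-2h,b))^{1/2},$$
which tends to zero.

*The remaining cells.* To cell $i$ attach the interval $J=[t_-,t_+]=[a+(i-1)h,a+(i+2)h]$. Then $J^*\subset(a,b)$. Choose $\tau\in J$ with $\mathcal N_h(\tau)\le\inf_J\mathcal N_h+h$, and take $\bar e$ and $P$ from Lemma 10.

Rescale $J$ to $(0,3)$. For a.e. $x\in\Omega$, apply Lemma 9 with
$$D_r=\alpha_{t_+}(x)-\alpha_r(x),\qquad D_*=D_J(x).$$
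Here we use a jointly measurable representative of $\alpha$ that is monotone in time. By (10),
$$\int_\Omega B^2\,dx=\frac1h\int_J\|\delta_{rt_+}e_r\|^2\,dr\le3\nu(J).$$
Lemma 10 bounds $\int_\Omega Q^2\,dx$. So the cell contributes at most
$$3\theta\nu(J)+C_\theta\Big(h^2+q_J+\nu(J)\log\tfrac1h\,\big(\inf_J\mathcal N_h+2h\big)\Big).$$

*Summation.* Each time lies in at most four of the intervals $J$. The intervals $J^*$ split into four families, so $\sum_Jq_J\le4\Theta(4h)$. Therefore
$$\Psi_j\le12\theta\,\nu((a,b))+C_\theta\Big(4\Theta(4h_j)+n_j\log\tfrac1{h_j}\Big)+o(1),$$
where
$$n_j=\sum_J\nu(J)\inf_J\mathcal N_{h_j}.$$

The number $n_j$ is the $\nu$-integral of a step function that is pointwise at most $4\mathcal N_{h_j}$. By (14), $\sum_jn_j<\infty$. Since $\log(1/h_j)=O(j)$ and $\sum 1/j=\infty$, it follows that
$$\liminf_{j\to\infty} n_j\log(1/h_j)=0.$$
Lemma 6 now gives
$$2\Delta(a,b)\le12\theta\,\nu((a,b))+16C_\theta\,\nu_{\rm at}((a,b)).$$
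After renaming the constants, this is Proposition 7. The proof of Theorem 1 is complete. ∎

## 7. Proofs of Theorem 2 and Corollary 3

If a weak evolution satisfies "$\le$" in (D3), Theorem 1 gives equality. For completeness we construct such an evolution, using a variant of the alternating schemes in [BLR, LOS, C].

**Approximation.** Let $t_i=iT/N$, and start from the given initial data. On $[t_i,t_{i+1})$ keep $\alpha^N$ constant and solve the linear equation (D1). Its coefficient does not depend on time. So it has a solution that is continuous in $X$ and $C^1$ in $H$ up to $t_{i+1}$, and this solution satisfies the energy identity.

At $t_{i+1}$, replace $\alpha^N$ by the minimizer of $\mathcal E(e^N_{t_{i+1}},\cdot)$ over $\{\alpha\in Z:\alpha\ge\alpha^N_{t_i}\}$. The minimizer exists by the direct method and gives a stable pair. In case (A) it is at most 1, by truncation. This step does not increase the energy, so
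$$\mathcal F^N(t)\le\mathcal F(0)+\int_0^t\mathcal P^N\qquad\text{for all }t. \tag{18}$$

**Passage to the limit.** By (18) and Gronwall's lemma, $(u^N,\dot u^N,\alpha^N)$ is uniformly bounded in $X\times H\times Z$. By the equation, $\ddot u^N$ is bounded in $L^\infty(0,T;X')$. The Arzelà–Ascoli theorem gives a subsequence with
$$u^N\to u\ \text{ in }C([0,T];H),\qquad\dot u^N\to\dot u\ \text{ in }C([0,T];X').$$
Hence $u^N_{s_N}\rightharpoonup u_t$ in $X$ and $\dot u^N_{s_N}\rightharpoonup\dot u_t$ in $H$ whenever $s_N\to t$.

The $\alpha^N$ are monotone in time, so their variations in $L^1(\Omega)$ are uniformly bounded. By Helly's theorem we may assume $\alpha^N_t\rightharpoonup\alpha_t$ in $Z$ for every $t$.

It follows that $\sigma^N_t\rightharpoonup\sigma_t$ for every $t$. This gives (D1) and $\int_0^t\mathcal P^N\to\int_0^t\mathcal P$. Let $s_N$ be the last node not exceeding $t$. The pair $(e^N_{s_N},\alpha^N_t)$ is stable, so its weak limit $(e_t,\alpha_t)$ is stable. Monotonicity also passes to the limit, and (D2) follows. Finally, (18) and lower semicontinuity give "$\le$" in (D3). This proves existence.

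**Continuity.** Let $(u,\alpha)$ be any solution. Replacing $\alpha_t$ by $\alpha_{t-}$ for $t>0$ changes $\alpha$ at only countably many times and gives another weak evolution. Theorem 1, applied to it, gives
$$\mathcal F^-(t)\ge\mathcal F(0)+\int_0^t\mathcal P=\mathcal F(t).$$
Lower semicontinuity and (D3) give
$$\mathcal F^+(t)\le\liminf_{s\downarrow t}\mathcal F(s)=\mathcal F(t).$$
By (6), $\alpha_{t-}=\alpha_t=\alpha_{t+}$. Thus $\alpha\in C([0,T];Z)$.

The triple $(\dot u,\sqrt G\,e,\alpha)$ is now weakly continuous in $H\times L^2\times Z$. Its squared norm is $2\mathcal F+2\langle\ell,u\rangle$, which is continuous. So the triple is strongly continuous. Since $G^{-1/2}$ is bounded and continuous in measure, $e$ is continuous in $L^2$. This completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** Write
$$\mathcal D^\beta(t)=\beta\int_0^t\!\!\int_\Omega G^\beta|E\dot u^\beta|^2.$$
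The energy balance and Gronwall's lemma bound $\mathcal D^\beta(T)$ and $(u^\beta,\dot u^\beta,\alpha^\beta)$ uniformly. Hence the viscous stress $\beta G^\beta E\dot u^\beta$ tends to zero in $L^2((0,T)\times\Omega)$, and $\ddot u^\beta$ is bounded in $L^2(0,T;X')$.

The compactness argument above applies. It gives a subsequence that converges weakly, at every time, to a weak evolution. By Theorem 1 and lower semicontinuity,
$$\limsup_{\beta\to0}\big(\mathcal F^\beta(t)+\mathcal D^\beta(t)\big)=\mathcal F(0)+\int_0^t\mathcal P\le\mathcal F(t)\le\liminf_{\beta\to0}\mathcal F^\beta(t).$$
So (D3) holds, $\mathcal D^\beta(t)\to0$, and $\mathcal F^\beta(t)\to\mathcal F(t)$.

The triple $(\dot u^\beta_t,\sqrt{G^\beta_t}\,e^\beta_t,\alpha^\beta_t)$ therefore converges weakly and its norm converges, so it converges strongly. As before, this gives strong convergence of $u^\beta_t$ in $X$. ∎
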